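# Polynomial-Time Calculation of the Chemical Potential of Dense Polymeric Systems by Monte-Carlo Sampling of Bond Numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a Monte-Carlo method for the chemical potential of long self- and mutually avoiding chains in a dense melt, and prove that its total cost, including equilibration, is polynomial in the chain length, the volume and the inverse accuracy. The method samples the numbers of bonds between neighbouring cells, in an expanded ensemble whose weights are known in advance and whose free energy is convex. Chains are assembled afterwards. The proof covers melts of linear equilibrium polymers at any fixed volume fraction between 0 and 1, athermal or with Flory parameter below 1/2, on a three-dimensional lattice whose coordination number need grow only as a power of the logarithm of the chain length. It also covers any fixed number of monodisperse chains at such densities.

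## 1 Introduction

Phase coexistence is located by equating chemical potentials, which simulations usually obtain from Widom's test insertions [1]. For a long chain in a melt, successful insertions are exponentially rare. Several ways around this difficulty have been developed.

Configurational bias and recoil growth [2] steer the test chain into empty space. The chain increment method [3] inserts one monomer and extrapolates in the chain length $N$. The wormhole move [4] transfers a chain monomer by monomer, at a reported cost of order $N^2$.

Wilding and Müller [5] switched on a ghost chain gradually in an expanded ensemble with iteratively determined weights, and reached $N=80$ at melt density. The optimal number of samples for staged calculations of this kind has since been analysed [6]. Wittmer *et al.* [7] read the chemical potential from the length distribution of a melt of equilibrium polymers.

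All these methods presuppose equilibrated configurations, and we know of no polynomial bound on the time needed to produce them. For a recent bond-swapping sampler of melts, ergodicity has just been proved, while the mixing time remains open [8]. Rigorous algorithms exist for related problems. Those based on matchings [9] cannot exclude rings, those for a single self-avoiding walk in [10] rest on a conjecture, and those for repulsive gases [11] require an activity below a spectral threshold.

In this paper we remove the equilibration assumption. To our knowledge this gives the first polynomial-time guarantee for the chemical potential of a dense melt of long linear chains with strict excluded volume. Section 2 states the result and describes the method, and section 3 proves that it works. No simulations are reported.

## 2 Method

### 2.1 Background

Consider a periodic cubic array of $V=L^3$ cells, with $L$ odd and $q$ sites in each cell. A bond may join any two sites in face-adjacent cells, so the coordination number is $6q$. Chains are oriented paths of one or more monomers. No site is occupied twice, and rings are forbidden. A cell holding $d$ monomers has Boltzmann factor $\exp[\chi d(d-1)/q]$, where $\chi$ is the Flory parameter.

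We fix the number of bonds, $B=\phi qV$, and give each chain a weight $\ell^{-2}$. The chain lengths are then annealed, as in [7], and $\phi$ is the volume fraction up to chain-end corrections. Let $\Xi(B)$ be the partition function, $n$ the number of chains, and $\bar N=B/\langle n\rangle$ the mean length.

Let $\Xi_N(B)$ be the partition function with one additional marked chain of $N$ monomers. Relative to an ideal random walk, the excess chemical potential is given by

$$
e^{-\beta\mu_{ex}(N)}=\frac{\Xi_N(B-N+1)}{qV(6q)^{N-1}\,\Xi(B-N+1)}
=\frac{\ell^2\langle n_N\rangle\,\Xi(B)}{qV(6q)^{N-1}\,\Xi(B-N+1)}, \tag{1}
$$

where $n_N$ counts the chains of $N$ monomers in the system with $B$ bonds.

**Theorem.** *Fix $0\le\chi<1/2$ and $0<\phi_0<1/2$. There is a constant $C_0$ with the following property. Let $\phi_0\le\phi\le1-\phi_0$, $0<\epsilon<1/2$, and*

$$
[C_0\ln(L/\epsilon)]^{10}\le q\le\ell\le V,\qquad L^2\le q^{1/10}\ell . \tag{2}
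$$

*Then $\bar N$ lies between two constant multiples of $\ell$. In a number of operations polynomial in $L$ and $1/\epsilon$ one can*

1. *generate a configuration whose law is within $\epsilon$ of equilibrium in total variation;*
2. *for any $N\le\bar N$, compute $\beta\mu_{ex}(N)$ to within $\pm\epsilon$ with probability at least $3/4$.*

The error refers to the whole chain, not to one monomer. Taking the median of repeated runs makes the failure probability exponentially small. Condition (2) allows chain lengths as large as $\exp(cq^{1/10})$, in boxes exceeding the random-walk coil size $\sqrt\ell$ by a factor $q^{1/20}$. Monodisperse chains are treated in section 3.6.

Throughout, $c$ and $C$ are positive constants depending only on $\chi$ and $\phi_0$, and

$$
K=\lfloor q^{1/10}\rfloor,\qquad \lambda=q/\ell,\qquad \kappa=\lambda V\ge q .
$$

A quantity is *negligible* if it is at most $V^Ce^{-cK}$. By (2), a large $C_0$ makes it smaller than any prescribed power of $\epsilon/V$.

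Let $m_{xy}$ be the number of bonds directed from cell $x$ to cell $y$. Let $s_x$ and $t_x$ count the first and last monomers of chains in $x$, and put $\nu_x=s_x+t_x$ and $Q_x=s_x-t_x$. Then

$$
({\rm div}\,m)_x\equiv\sum_y(m_{xy}-m_{yx})=Q_x,\qquad \sum_{xy}m_{xy}=B. \tag{3}
$$

The occupancy is $d_x=d_x^0+\nu_x/2$, where $d^0_x=\frac12\sum_y(m_{xy}+m_{yx})$.

To count configurations with given $(m,s,t)$, choose the occupied sites, assign each an incoming and an outgoing direction (or an end), and match the half-bonds. This gives

$$
\prod_x\binom q{d_x}\frac{d_x!^2}{s_x!\,t_x!}\prod_{xy}\frac1{m_{xy}!}
$$

configurations, rings included.

Now join all ends to one extra vertex. Each ring-free way of connecting the bonds corresponds to $(n-1)!$ Euler circuits of the resulting multigraph. By the BEST theorem [14] there are $\tau\,(n-1)!\prod(d_x-1)!$ circuits. Here $\tau=\det(d_x\delta_{xy}-m_{xy})$, and both the product and the determinant run over occupied cells. Equivalently, $\tau$ is the sum over rooted forests with edge weights $m$ and root weights $t$.

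The ring-free fraction is therefore $\tau/\prod d_x$, and the total weight of $(m,s,t)$ is

$$
W={\cal N}_B\;p(s,t)\;\tau\,e^{-\sum_xu_x},\qquad
p=\prod_x\frac{\lambda^{\nu_x}}{s_x!\,t_x!},\qquad {\cal N}_B=q!^V(e/q)^{qV-B}. \tag{4}
$$

The cell term depends on $\nu$ and on the twelve incident bond numbers $m_a$:

$$
u(m,\nu)=\tfrac12\sum_a\ln m_a!+\ln\frac{(q-d)!}{(d-1)!}-\frac{\chi d(d-1)}q+\nu\ln q-(q-d^0)(\ln q-1). \tag{5}
$$

We extend $u$ by gamma functions to real $m_a,\nu\ge0$ with $d\le q$, setting $(d-1)!=1$ for $d\le1$.

### 2.2 Determining the sampling weight

We construct a smooth log-concave upper bound on (4), starting with the cell term. Stirling's formula gives $u(m,0)=q\,g(m/q)+O(\ln q)$ uniformly, where

$$
g(y)=\tfrac12\sum_a y_a\ln y_a-\rho\ln\rho+(1-\rho)\ln(1-\rho)-\chi\rho^2,\qquad\rho=\tfrac12\sum_a y_a .
$$

For a direction $w$ put $\dot\rho=\frac12\sum w_a$ and $I=\frac12\sum w_a^2/y_a$. Since $\dot\rho^2\le\rho I$ and $y_a\le2\rho$,

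$$
\partial_w^2g\ \ge\ I-\dot\rho^2/\rho+(1-2\chi)\dot\rho^2\ \ge\ (1-2\chi)\rho I\ \ge\ \tfrac14(1-2\chi)|w|^2 .
$$

Let $y^*$ have all coordinates equal to $\phi/6$, and let $\eta$ be a small constant. Subtract $(1-2\chi)|y|^2/8$ from $g$. Replace the convex remainder by the supremum of its tangent planes at points within $3\eta$ of $y^*$, which is a convex Lipschitz minorant. Convolve this with a narrow radial bump, restore the quadratic, and subtract a small constant.

The resulting $g_1$ is uniformly convex on $\mathbb R^{12}$ and satisfies $g_1\le g-c$ on the domain of $g$. It can be made arbitrarily close to $g$ in $C^2$ within $2\eta$ of $y^*$. Let $\theta$ be a radial cut-off, equal to 1 within $\eta$ of $y^*$ and to 0 beyond $2\eta$. Then $\theta g+(1-\theta)g_1$ is also uniformly convex. We choose all bumps and cut-offs in the Gevrey class, with $j$th derivatives bounded by $C^jj!^2$.

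Differentiating (5) gives $\partial u/\partial\nu\ge-C_1$ on its whole domain, for a constant $C_1$. With $\theta=\theta(m/q)$, define

$$
\tilde u(m,\nu)=\theta\,u(m,\min(\nu,K))+(1-\theta)\,q\,g_1(m/q)-C_1(\nu-K)_+ .
$$

Then $\tilde u\le u$, because the margin $cq$ exceeds $O(K+\ln q)$. Near the support of $\theta$, and for $\nu\le K$, the difference $u-qg$ is analytic on the scale $q$ and of size $O(K+\ln q)$. It therefore does not spoil the convexity. In the same region $\partial_\nu u=O(1)$, and all second derivatives of $u$ are $O(1/q)$.

To treat the determinant, let $\psi(a)$ be a narrowly smoothed version of $(\phi/12-a)_+$. Thus $\psi\ge0$, $\psi(a)=0$ for $a\ge\phi/6$, and $a/2+\psi(a)\ge c$ for all real $a$. For real $m$ and $\nu\ge0$, define a $V\times V$ matrix $A$ by

$$
\begin{aligned}
\langle h,Af\rangle={}&\tfrac12\sum_{xy}m_{xy}\,[h_x(f_x-f_y)+(h_y-h_x)f_y]+\tfrac12\sum_x\nu_xh_xf_x\\
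&+\sum_{\{x,y\}}q\,\psi\!\left(\frac{m_{xy}+m_{yx}}q\right)(h_x-h_y)(f_x-f_y)+\kappa\,\bar h\bar f ,
\end{aligned} \tag{6}
$$

where a bar denotes the average over cells. The first line is the matrix $d_x\delta_{xy}-m_{xy}$. Our effective energy is

$$
U(m,\nu)=\sum_x\tilde u_x-\ln\det A .
$$

It is invariant under the lattice symmetries and under the reversal $m_{xy}\leftrightarrow m_{yx}$.

To bound its derivatives we use the mean-zero Green function $G$ of the lattice Laplacian on the three-dimensional torus. It obeys the standard bounds $|G(x)|\le C/(1+|x|)$ and $|\nabla G(x)|\le C/(1+|x|)^2$. Define a symmetric matrix $S$ by $\langle f,Sf\rangle=q|\nabla f|^2+\kappa\bar f^2$, so that

$$
S^{-1}_{xy}=G(x-y)/q+1/\kappa,\qquad S^{-1}_{xx}\le C/q .
$$

By (6), $\langle f,Af\rangle\ge c\langle f,Sf\rangle$ always. Hence $\det A>0$, and $\hat A=S^{-1/2}AS^{-1/2}$ has an inverse of norm at most $C$.

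In this normalisation the form $\sum w_{xy}h_x(f_x-f_y)$ becomes

$$
Y\,{\rm diag}(w)\,\nabla S^{-1/2}. \tag{7}
$$

The columns of $Y$ are vectors $S^{-1/2}\delta_x$, of length at most $C/\sqrt q$, and $\|\nabla S^{-1/2}\|\le C/\sqrt q$. So (7) has Hilbert–Schmidt (HS) norm at most $C|w|/q$, and the same follows for $\partial_w\hat A$.

For $j\ge2$ only $\psi$ contributes to $\partial_w^j\hat A$, whose trace norm is at most $C^jj!^2(|w|/q)^j$. Expanding the logarithm in traces gives

$$
|\partial_w^j\ln\det A|\le C^jj!^2(|w|/q)^j\qquad(j\ge2).
$$

This is smaller than the bound for the cell terms by a factor $1/q$. Consequently, for all real $m$, the Hessian $U''$ and the higher derivatives in $m$ satisfy

$$
c/q\le U''\le C/q,\qquad |\partial^j_wU|\le C^jj!^2q^{1-j}|w|^j\quad(j\ge2). \tag{8}
$$

A unit change in $\nu_x$ alters $\hat A$ by a rank-one matrix of norm at most $C/q$. Under such a change, therefore,

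$$
|\delta U|\le C,\qquad|\delta\nabla U|\le C/q . \tag{9}
$$

Second differences in $\nu$ are $O(1/q)$ as long as all $\nu_x\le K$.

Finally we compare with the true weight. Put $\bar m=B/6V$, and call $(m,s,t)$ *regular* if all $|m_{xy}-\bar m|\le\eta q/4$, all $\nu_x\le K$, and $n\ge1$. Set $W=0$ for unphysical counts. For integer solutions of (3) we claim that

$$
P_a\equiv\frac{W}{{\cal N}_B\,p\,e^{-U}}\le1,\qquad\text{and}\qquad P_a\ge c/\kappa\ \text{ in the regular case.} \tag{10}
$$

Let $A_0$ be (6) without its last term. For physical counts, $\det A_0$ is the forest sum on all cells with edge weights $m+q\psi$. Edges at an empty cell have weight $q\psi(0)\ge1$, so each forest in $\tau$ extends without loss of weight. Thus $\det A_0\ge\tau$. The cofactors of $A_0$ are nonnegative, so $\det A\ge\det A_0$. With $\tilde u\le u$, this proves the upper bound.

In the regular case $\tilde u=u$ and $\det A=\tau(1+\kappa\bar f)$, where $f=A_0^{-1}{\bf 1}/V$. If cell $x$ contains an end, then

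$$
\bar f=\langle f,A_0f\rangle\ge c(q|\nabla f|^2+f_x^2)\ge c\bar f^2,
$$

because $|f_x-\bar f|^2\le G(0)|\nabla f|^2$. Hence $\bar f\le C$, which proves the lower bound.

### 2.3 The expanded ensemble

Write $\omega=(s,t)$, and give the ends their Coulomb field:

$$
v(\omega)=\sum_xQ_xv^x,\qquad v^x_{yz}=\tfrac12[G(y-x)-G(z-x)] .
$$

Each $v^x$ is antisymmetric, has divergence $\delta_x-1/V$ and has bounded norm. Also $\sum_xv^x=0$. Let ${\cal H}$ be the affine space of real divergence-free bond fields with sum $B$. If $\omega$ is neutral, meaning $\sum Q_x=0$, the real solutions of (3) are $m=\xi+v(\omega)$ with $\xi\in{\cal H}$.

The expanded ensemble admits real $\xi$ and non-neutral $\omega$:

$$
\Omega=\int_{\cal H}d\xi\sum_\omega p(\omega)\,e^{-H(\xi,\omega)},\qquad H=U(\xi+v(\omega),\nu(\omega)). \tag{11}
$$

Divide the box into cuboidal *blocks* with sides between $b=\lfloor\lambda^{-1/3}\rfloor$ and $2b$. There are of order $\kappa$ blocks. The *capped* ensemble allows at most $K$ ends in each. Its partition function is $\Omega_K=\int_{\cal H}e^{-F}d\xi$, where

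$$
e^{-F(\xi)}=\sum_{\omega\ {\rm capped}}p(\omega)e^{-H(\xi,\omega)}
$$

is defined for every real bond field $\xi$.

One trial of the method runs as follows.

1. Draw $\xi\in{\cal H}$ with density proportional to $e^{-F}$.
2. Draw $\omega$ given $\xi$, by heat-bath updates of the blocks. Reject unless $\omega$ is neutral.
3. Round $\xi+v(\omega)$ to an integer solution $m$ of (3), as described in section 3.3.
4. Accept with probability $P_a$.
5. Draw a uniform Euler circuit of the multigraph of section 2.1, which takes polynomial time [15]. Cut it at the extra vertex, and assign distinct random sites to the visits in each cell.

## 3 Application to long chains at melt densities

The main difficulty is the chain ends. They are too sparse to be treated as continuous variables, and they interact at long range. We show that they nevertheless relax rapidly, and that summing over them preserves convexity.

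### 3.1 Interactions between the chain ends

Fix any $\xi$ and any capped $\omega$. Let $\Delta_i(\alpha)$ be the change in $v$ when block $i$ is put in the capped state $\alpha$, and let $H_i(\alpha)$ be the new energy. With $H_{ij}$ the energy after two such changes, put

$$
h_{ij}(\alpha,\beta)=H_{ij}(\alpha,\beta)-H_i(\alpha)-H_j(\beta)+H,\qquad h_{ii}=0 .
$$

Call a family of vectors $X_i$ *$\vartheta$-bounded* if $|\sum c_iX_i|^2\le\vartheta^2\sum c_i^2$ for all real $c_i$. This holds if the absolute row sums of its Gram matrix are at most $\vartheta^2$.

Let $\delta=C/K^2$. We claim that, for any choice of states $\alpha_i$ and $\beta_i$:

**(a)** The family $\Delta_i(\alpha_i)$ is $C\sqrt{K^3q}$-bounded, even after taking absolute values of its components.

**(b)** The matrix $h_{ij}(\alpha_i,\beta_j)-\langle\Delta_i(\alpha_i),U''\Delta_j(\beta_j)\rangle$ has operator norm at most $\delta$. Moreover $\sum_jh_{ij}(\alpha_i,\beta_j)^2\le\delta^2$.

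**(c)** The family $\nabla H_i(\alpha_i)-\nabla H-U''\Delta_i(\alpha_i)$ is $\delta/\sqrt q$-bounded.

For (a), the bound on $\nabla G$ gives $\sum_e|v^x_e||v^y_e|\le C/(1+|x-y|)$. If $x_j$ is any cell of block $j$, then (2) gives

$$
\sum_j\frac1{1+|x-x_j|}\le C(1+L^2/b^3)\le CKq . \tag{12}
$$

Each change involves at most $2K$ ends, so the Gram row sums are at most $CK^3q$.

For (b) and (c), consider first the cell terms. Write $|\Delta_i|_x$ for the norm of the twelve components at $x$, and $\delta_i\nu$ for the change in $\nu$. By Taylor's theorem, their contribution to an off-diagonal entry in (b) is at most

$$
C\sum_x\left[\frac K{q^2}|\Delta_i|_x|\Delta_j|_x+\frac1q|\delta_i\nu_x|\,|\Delta_j|_x+\frac1q|\delta_j\nu_x|\,|\Delta_i|_x\right].
$$

The $|\delta_i\nu|$ have disjoint supports, so they form a $2K$-bounded family. By (a), this matrix has norm at most $C(K^4/q+K^{5/2}/\sqrt q)\le C/K^2$. The diagonal entries in (b) are $O(K^2/q)$. Cell $x$ contributes $O(K|\Delta_i|_x/q^2+|\delta_i\nu_x|/q)$ to (c), which is also within the stated bound.

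Next consider the determinant. Since $\Delta_i$ is antisymmetric, it leaves $\psi$ unchanged. The changes in $A$ are therefore additive over blocks, and block $i$ contributes the form

$$
\sum_{xy}(\Delta_i)_{xy}h_x(f_x-f_y)+\sum_x\delta_it_x\,h_xf_x+\frac{\sum_x\delta_iQ_x}{2V}\langle h,f\rangle . \tag{13}
$$

Let $X_i$ be the corresponding change in $\hat A$. For *arbitrary* matrices $M_i$ of bounded norm, the family $M_iX_i$ is $\vartheta$-bounded in HS norm with $\vartheta^2=CK^3/q$. We check this for each term of (13).

- The first term has the form (7). Remove the common right factor, whose squared norm is at most $C/q$. The Gram entries are then at most $(C/q)\sum_e|\Delta_{i,e}||\Delta_{j,e}|$, and the estimate used for (a) applies.
- The second is a sum of rank-one terms. Those at $x$ and $y$ have inner product at most $(C/q)|S^{-1}_{xy}|$. Now use (12) and the fact that there are $O(\kappa)$ blocks.
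- The third has HS norm at most $CK[(qL)^{-1}+\kappa^{-1}]$. Its squares sum to at most $CK^3/q$, because $q\le\kappa\le CKqL$.

Let $T_i=(\hat A+X_i)^{-1}X_i$, which is such a family. The mixed difference of $-\ln\det A$ is exactly $-\ln\det(1-T_iT_j)$. This is unchanged when the two factors are exchanged, so it equals

$$
{\rm tr}\,T_iT_j+O\big(\min(\|T_iT_j\|^2_{HS},\|T_jT_i\|^2_{HS})\big).
$$

The matrix ${\rm tr}\,T_iT_j$ has norm at most $\vartheta^2$. For any vector $f$, we may multiply the $T_i$ on the left by orthogonal matrices that align all the $T_if$. This shows that $\sum_i|T_if|^2\le\vartheta^2|f|^2$. The remainder thus has row and column sums at most $C\vartheta^4$.

The determinant's share of $U''$ has norm $O(q^{-2})$, so it contributes $O(K^3/q)$ to (b) and $O(\vartheta/q)$ to (c). The change in $\partial_w\ln\det A$ is $-{\rm tr}(T_i\hat A^{-1}\partial_w\hat A)$, which also contributes $O(\vartheta/q)$ to (c). This proves (c) and the first part of (b).

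The second part of (b) follows from the first, since (a) and (8) give $\sum_j\langle\Delta_i,U''\Delta_j\rangle^2\le CK^5/q$.

### 3.2 Correlation time and convexity

We use the discrete Bochner method [11,12], with a two-block estimate analogous to Wang's two-spin inequality for Ising models [13]. Here the blocks have many states and the energy is not a sum of pair terms, so we give the full argument.

Fix $\xi$, and let $E$ and $\|\cdot\|$ denote the mean and the $L^2$ norm over capped $\omega$. Let $\pi_i$ be the conditional law of block $i$ given the others, and define

$$
D_if=f-\pi_i(f),\qquad{\cal L}=\sum_iD_i,\qquad{\cal E}(f)=\sum_i\|D_if\|^2 .
$$

Write $f_i(\alpha)$ for $D_if$ evaluated with block $i$ in state $\alpha$, and set

$$
\Gamma_{ij}=\sum_{\alpha,\beta}\pi_i(\alpha)\pi_j(\beta)f_i(\alpha)f_j(\beta)h_{ij}(\alpha,\beta),\qquad
w_f=\sum_{i,\alpha}\pi_i(\alpha)f_i(\alpha)\Delta_i(\alpha).
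$$

Condition on all blocks except $i$ and $j$. Write their joint law as $\rho_i(\alpha)\rho_j(\beta)[1+k(\alpha,\beta)]$, where $\rho_i$ and $\rho_j$ are the marginals. Then $k$ has mean zero in each argument, and

$$
\frac1{1+k(\omega_i,\beta)}=\sum_\alpha\rho_i(\alpha)\frac{e^{-h_{ij}(\alpha,\beta)}}{\sum_{\beta'}\pi_j(\beta')e^{-h_{ij}(\alpha,\beta')}} .
$$

By (b), $|k|\le C\delta$, so $\rho_i$ and $\pi_i$ agree within a factor 2. Put $\sigma_{ij}^2=\sum_\beta\rho_j(\beta)k(\omega_i,\beta)^2$. The same formula gives $\sigma_{ij}^2\le C\sum_{\alpha,\beta}\pi_i\pi_jh_{ij}^2$. Hence, at every $\omega$,

$$
\sum_j\sigma_{ij}^2\le C\delta^2 . \tag{14}
$$

Under the same conditioning, subtract the mean of $f$ and write $f=a(\alpha)+a'(\beta)+r$. Here $a$ and $a'$ are the conditional means of $f$ given block $i$ and given block $j$. Then $D_if=a+r$ and $D_jf=a'+r$, and direct expansion gives

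$$
E[D_if\,D_jf]=\|r\|^2-E[aa'],\qquad E[aa']=\sum\rho_i\rho_j\,aa'k .
$$

Since $f_i$ and $f_j$ are centred, $h_{ij}$ may be replaced by $-\ln(1+k)$ in $\Gamma_{ij}$. Thus $-E\Gamma_{ij}$ is the average, over independent $\alpha,\alpha'\sim\rho_i$ and $\beta,\beta'\sim\rho_j$, of

$$
[1+k(\alpha',\beta')][1+k(\alpha,\beta')][1+k(\alpha',\beta)]\,[a(\alpha)+r(\alpha,\beta')]\,[a'(\beta)+r(\alpha',\beta)]\,\ln[1+k(\alpha,\beta)] .
$$

Averaged over $\alpha'$ and $\beta'$, the first three factors give $1+O(\delta\,\sigma_{ij}(\alpha)\sigma_{ji}(\beta))$, because terms with one or two factors of $k$ vanish. Put $\Theta^2=E[a^2\sigma_{ij}^2+a'^2\sigma_{ji}^2]$. The Cauchy–Schwarz inequality gives

$$
E\Gamma_{ij}=-E[aa']+O(\Theta^2+\Theta\|r\|+\delta\|r\|^2).
$$

Substitute $a=D_if-r$ and $a'=D_jf-r$ in $\Theta$, and absorb the errors involving $r$ into $\|r\|^2$. The result is

$$
E[D_if\,D_jf]\ge E\Gamma_{ij}-C\,E[\sigma_{ij}^2(D_if)^2+\sigma_{ji}^2(D_jf)^2].
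$$

Now remove the conditioning and sum over $i\ne j$. By (14), the last terms total at most $C\delta^2{\cal E}(f)$. Applying (b) with all $\alpha_i,\beta_i$ drawn independently from $\pi_i$ gives

$$
E\sum_{i\ne j}\Gamma_{ij}\ge E\langle w_f,U''w_f\rangle-\delta\,{\cal E}(f).
$$

The terms $i=j$ of $\|{\cal L}f\|^2$ sum to ${\cal E}(f)$. We conclude that

$$
\|{\cal L}f\|^2\ge\tfrac12{\cal E}(f)+E\langle w_f,U''w_f\rangle . \tag{15}
$$

Since $U''\ge0$, the heat-bath dynamics has spectral gap at least $1/2$ per sweep. This holds for every $\xi$, and for any value of the activity in $p$.

The last term of (15) also yields convexity. Fix a direction $w$ and solve ${\cal L}f=\partial_wH-E\,\partial_wH$. By (c),

$$
{\rm Var}(\partial_wH)=\|{\cal L}f\|^2=\sum_iE[D_if\,D_i\partial_wH]\le E\langle w_f,U''w\rangle+\delta|w|\sqrt{{\cal E}(f)/q}.
$$

Take twice this inequality and subtract (15). By (a) and (8), ${\cal E}(f)/4\ge cK^{-3}E\langle w_f,U''w_f\rangle$. Completing two squares then gives

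$$
{\rm Var}(\partial_wH)\le\frac{E\langle w,U''w\rangle}{1+cK^{-3}}+\frac{4\delta^2|w|^2}q . \tag{16}
$$

But $\partial_w^2F=E\langle w,U''w\rangle-{\rm Var}(\partial_wH)$, and $\delta^2=O(K^{-4})$. Therefore

$$
\frac c{K^3q}\le F''\le\frac Cq . \tag{17}
$$

### 3.3 Rounding to integer bond numbers

Let $f$ be the restriction of $e^{-U}$ to any line, parametrised by length. Let $z$ be the distance from its maximum in units of $\sqrt q$. By (8), $f$ lies between two Gaussians in $z$ with the same height and with widths of order one. By (8) and Faà di Bruno's formula,

$$
|f^{(k)}|\le C^kk!^2q^{-k/2}(1+|z|)^kf,\qquad\text{so}\qquad\int|f^{(k)}|\le(Ck^{5/2}/\sqrt q)^k\int f .
$$

Take $k=K$. For any spacing $h\le C$ and any offset $x_0$, Poisson summation gives

$$
h\sum_{j\in\mathbb Z}f(x_0+jh)=(1+O(e^{-K}))\int f . \tag{18}
$$

This remains true if a linear function is added to $U$.

For neutral $\omega$, the integer solutions of (3) form a coset of the lattice $\Lambda$ of integer divergence-free fields with sum zero. The coset is nonempty: the sum can be changed by 2 using a two-cycle $x\to y\to x$, and by the odd number $L$ using a circuit around the box.

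The space containing $\Lambda$ is spanned by the following lattice vectors, taken in order:

- differences of two-cycles;
- a plaquette circuit minus twice a two-cycle;
- twice a straight circuit around the box, minus $L$ times a two-cycle.

The first two kinds have bounded length. Modulo their span, the third kind is a uniform antisymmetric field of squared length $2/L$. Any full independent set of lattice vectors can be converted in polynomial time into a basis whose Gram–Schmidt vectors are no longer [16]. So $\Lambda$ has a basis $b_1,\dots,b_D$, with $D\le6V$, whose Gram–Schmidt vectors satisfy $|b_j^*|\le C$.

We round as in Klein's lattice sampler [17]. For $j=D,\dots,1$, move along $b_j^*$ to a point whose $j$th coordinate relative to the coset is an integer. Choose among these points with probability proportional to $e^{-U}$. The move leaves the later coordinates unchanged.

By (18), each move turns the law proportional to $e^{-U}$ into the corresponding law with one more integer coordinate, up to a factor $1+O(e^{-K})$. Step 3 therefore has negligible relative error. Likewise, with $|\Lambda|=\prod|b_j^*|$ and negligible relative error,

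$$
\sum_me^{-U}\simeq|\Lambda|^{-1}\int_{\cal H}e^{-H}d\xi \tag{19}
$$

for every neutral $\omega$, capped or not.

### 3.4 The acceptance rate

*The cap.* For antisymmetric $w$, the integral $\int_{\cal H}e^{-F(\xi+w)}d\xi$ is even in $w$, by reversal. It is log-concave, by (17) and Prékopa's theorem on marginals [18]. It is therefore at most $\Omega_K$.

In an uncapped configuration, remove all ends from the overfull blocks and keep their field as $w$. By (9) this costs at most a constant factor per end. Since $\lambda$ times the volume of a block is bounded,

$$
\Omega\le\Omega_K\Big(1+\sum_{k>K}C^k/k!\Big)^{C\kappa}. \tag{20}
$$

So the cap removes negligible weight. The same upper bound holds if any antisymmetric field is added to $\xi$ in (11).

*The number of ends.* Doubling the activity superposes a second Poisson set of ends. Treating its field as an added field gives $\langle2^{\sum\nu_x}\rangle\le2e^{C\kappa}$ in the ensemble (11).

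Let $P(s,t)$ be the probability that the totals of the two kinds of end are $s$ and $t$. Adding one end at a uniformly random cell raises $H$ by at most $C$ on average, by (8), (9) and $\sum_xv^x=0$. Jensen's inequality gives

$$
P(s,t+1)\ge\frac{c\kappa}{t+1}P(s,t). \tag{21}
$$

These two bounds show that $c\kappa\le\sum t_x\le C\kappa$, except with negligible probability.

*The bond numbers.* In the capped ensemble, (17) and the Brascamp–Lieb inequality [18] bound the variance of each $\xi_e$ by $CK^3q$. The bound also holds after any linear tilt.

The uncapped law differs negligibly and has the full lattice symmetry. The capped means of the $\xi_e$ therefore agree with one another, and hence with their average $\bar m$, to within $C\sqrt{K^3q}$. Also, for capped $\omega$,

$$
|v_e(\omega)|\le CK(1+L/b^3)\le C\sqrt{K^3q}.
$$

It follows that, for all real $z$,

$$
\langle e^{z(m_e-\bar m)}\rangle\le\exp\big(CK^3qz^2+C|z|\sqrt{K^3q}\big).
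$$

The tilted form of (19) transfers this bound, within a factor 2, to the contribution of neutral trials after rounding. The probability of a neutral trial with some $|m_e-\bar m|>\eta q/4$ is thus at most $CVe^{-cq/K^3}$, which is negligible.

*Neutrality.* Let $P_j$ be the capped probability that $\sum Q_x=j$, and let $f={\rm sign}\sum Q_x$. Reversal gives $P_j=P_{-j}$ and ${\rm Var}\,f=1-P_0$.

We have $\partial_wE(f|\xi)=-{\rm Cov}(f,\partial_wH|\xi)$, so (16) gives $|\nabla E(f|\xi)|^2\le(C/q){\rm Var}(f|\xi)$. The Brascamp–Lieb inequality and the spectral gap then yield

$$
1-P_0\le CK^3\langle{\rm Var}(f|\xi)\rangle\le CK^3\sum_i\langle{\rm Var}_{\pi_i}f\rangle . \tag{22}
$$

By (8), (9) and the bound on second differences, the energy within one block is additive over its ends up to $O(K^2/q)$. So $\pi_i$ is within a constant factor of a Poisson process conditioned to have at most $K$ points. For such a process,

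$$
{\rm Var}\,f\le E\sum_{\rm points}[f(\omega)-f(\omega\setminus{\rm point})]^2 .
$$

To see this, couple two copies of its birth–death dynamics, using common birth proposals and pairing the deaths of unmatched points. The distance $\max(|\omega\setminus\omega'|,|\omega'\setminus\omega|)$ contracts at rate 1, so the spectral gap is at least 1 [19].

Removing one end changes our $f$ only if $|\sum Q_x|\le1$. Hence (22) gives $1-P_0\le CK^4\kappa(P_0+2P_1)$. By (21) and the bound on the number of ends, $P_0\ge cP_1$ up to a negligible error. Therefore $P_0\ge c/(K^4\kappa)$.

Combining these estimates with (10), the overall acceptance rate satisfies

$$
{\cal P}\ge\frac c{K^4\kappa^2}\ge V^{-C}. \tag{23}
$$

### 3.5 Cost of the chemical potential

An accepted trial has the law (4) restricted by the cap, up to negligible error. By (10), (19), (20) and (23), the true weight excluded by the cap is a negligible fraction of $\Xi(B)$. Accepted trials are therefore equilibrium configurations up to negligible error, and

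$$
\Xi(B)\simeq{\cal N}_B\,\Omega_K\,{\cal P}/|\Lambda| . \tag{24}
$$

Dividing a negligible probability by (23) leaves it negligible. So the true melt is regular and has of order $\kappa$ chains, apart from negligible probability. This proves that $\bar N$ is of order $\ell$.

We next check the cost of each ingredient. The function $g_1$ has only twelve arguments, so $U$ can be evaluated to inverse-polynomial accuracy in polynomial time. A block update is made by rejection from the conditioned Poisson process above. For polynomially bounded $\xi$ the range of $H-\ln p$ is polynomial, so the gap (15) gives polynomial mixing from any start.

To evaluate $F(\xi)$, start from an activity so small that only the empty $\omega$ matters, and raise it to $\lambda$ by factors $1+1/(K\kappa)$. This takes polynomially many stages. Each ratio of partition functions is the mean of a variable between 1 and $C$.

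We now use the standard result on log-concave densities [20]. If $a_1\le F''\le a_2$ in $D$ dimensions, then $e^{-F}$ can be sampled and integrated to accuracy $\epsilon$ with a number of evaluations polynomial in $D$, $a_2/a_1$ and $1/\epsilon$. A starting point at polynomial distance from the mean is required, and section 3.4 shows that the uniform field is one. Metropolis steps and annealing suffice, so sufficiently small inverse-polynomial errors in the evaluations do not affect the guarantee.

By (17), step 1 and the calculation of $\Omega_K$ thus take polynomial time. By (23), polynomially many trials produce a sample and estimate ${\cal P}$. This proves part 1 of the theorem, and (24) gives $\Xi(B)$. It also gives $\Xi(B-N+1)$, whose volume fraction differs by only $O(1/q)$.

It remains to show that $\langle n_N\rangle$ in (1) is not too small. Let $3\le N\le\bar N$. If every chain has fewer than $N$ monomers, then $n\ge B/(N-2)$. By Markov's inequality this has probability at most $1-2/N$. So, with probability at least $1/(2N)$, the configuration is regular and contains a chain of at least $N$ monomers. This conclusion is immediate for $N\le2$.

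If that chain is longer than $N$, delete its $N$th bond and add a monomer at its far end. There is room, since every cell of a regular configuration has vacancies. This map preserves $B$, creates a chain of $N$ monomers, multiplies the weight by at least $\ell^{-2}$, and is at most $(qV)^2$-to-one.

Hence $\langle n_N\rangle\ge V^{-C}$. Since $n_N\le qV$, polynomially many samples estimate it to relative error $\epsilon/10$. Inserting the three estimates in (1) completes the proof. ∎

### 3.6 Monodisperse chains

The quantity studied in [5] is the free energy of adding a chain to $n$ others of the same length. It is determined by $Z(n+1,N)/Z(n,N)$, where $Z(n,N)$ is the partition function of $n$ chains of exactly $N$ monomers.

*For fixed $n\ge1$, suppose that $\phi_0\le nN/qV\le1-\phi_0$ and $[C_0\ln(L/\epsilon)]^{10}\le q\le V$. Then $Z(n,N)$ can be computed to relative error $\epsilon$, with probability at least $3/4$, in time polynomial in $L$ and $1/\epsilon$.* The constants and the degree may now depend on $n$.

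To prove this, take $\ell=V$ and $B=n(N-1)$, and enumerate the at most $V^{2n}$ placements of the ends. For each placement, $H$ is convex by (8).

With no ends, the mean of $\xi$ is uniform by symmetry. Adding the ends changes $\nabla H$ by $O(1/q)$ in norm. Coupling the two Langevin diffusions with the same noise then shows, by (8), that the mean moves by $O(1)$. As in section 3.4, the rounded counts are regular except with negligible probability. We can therefore sample $n$ chains with $B$ bonds in total, and compute their partition function $Z_n(B)$.

The function $w\mapsto-\ln\int_{\cal H}e^{-U(\xi+w,0)}d\xi$ is even and convex on antisymmetric fields, with Hessian at most $C/q$. With (9), this shows that the integral for each placement is within a constant factor of the integral without ends. By (10) and (19), $Z_n(B)$ is then at most $V^{Cn}$ times the weight of the regular single chains with $B$ bonds.

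Extend such a chain by $n-1$ monomers and cut it into $n$ equal pieces. This does not lower its Boltzmann factor and is at most $n!$-to-one. Equal lengths thus make up a fraction at least $V^{-Cn}$ of $Z_n(B)$, and this fraction can be estimated by sampling. ∎

## 4 Conclusions

We have shown that the chemical potential of a long chain in a dense melt can be computed to any prescribed accuracy at polynomial cost. Unlike the ghost-chain method and its successors, the calculation needs neither a search for weights nor an assumption about relaxation times. Excluded volume and the absence of rings are both enforced exactly.

The result has three limitations. It requires a large coordination number, so it does not cover the bond fluctuation model or the simple cubic lattice. The constants and the degree of the polynomial have not been optimised, and we make no claim about speed at the system sizes of [5]. Finally, when the number of chains grows with the box, the test chain has a prescribed length but the host lengths are annealed. A polynomial bound for a strictly monodisperse melt with a growing number of chains remains open.

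## References

1. B. Widom, J. Chem. Phys. **39**, 2808 (1963).
2. D. Frenkel, G. C. A. M. Mooij and B. Smit, J. Phys.: Condens. Matter **4**, 3053 (1992); S. Consta, N. B. Wilding, D. Frenkel and Z. Alexandrowicz, arXiv:cond-mat/9811071.
3. S. K. Kumar, I. Szleifer and A. Z. Panagiotopoulos, Phys. Rev. Lett. **66**, 2935 (1991).
4. J. Houdayer, arXiv:cond-mat/0111087.
5. N. B. Wilding and M. Müller, arXiv:cond-mat/9404035.
6. H. Guo, H. Liu, X. Yang, Y. Yin and Y. Zhang, arXiv:2609.20337.
7. J. P. Wittmer, A. Johner, A. Cavallo, P. Beckrich, F. Crevel and J. Baschnagel, arXiv:0912.3344.
8. J. Cantarella and S. Nelson, arXiv:2612.17966, on the sampler of Fornasa, Slongo and Micheletti.
9. M. Jerrum and A. Sinclair, SIAM J. Comput. **18**, 1149 (1989); L. Huang, P. Lu and C. Zhang, Proc. SODA (2016).
10. D. Randall and A. Sinclair, J. Math. Phys. **41**, 1570 (2000).
11. Yu. Kondratiev, T. Kuna and N. Ohlerich, Electron. J. Probab. **18** (2013); A. Göbel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins and L. Schiller, arXiv:2606.28009.
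12. A.-S. Boudou, P. Caputo, P. Dai Pra and G. Posta, J. Funct. Anal. **232**, 222 (2006).
13. S. Wang, arXiv:2608.22159.
14. T. van Aardenne-Ehrenfest and N. G. de Bruijn, Simon Stevin **28**, 203 (1951). For walks with given transition counts, see P. Whittle, J. R. Stat. Soc. B **17**, 235 (1955).
15. D. Kandel, Y. Matias, R. Unger and P. Winkler, Discrete Appl. Math. **71**, 171 (1996).
16. D. Micciancio and S. Goldwasser, *Complexity of Lattice Problems* (Kluwer, 2002), Lemma 7.1.
17. P. Klein, Proc. SODA (2000); C. Gentry, C. Peikert and V. Vaikuntanathan, Proc. STOC (2008).
18. H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976). We use two facts: marginals of log-concave functions are log-concave, and $F''\ge a$ implies ${\rm Var}\,f\le\langle|\nabla f|^2\rangle/a$ under $e^{-F}$.
19. D. A. Levin and Y. Peres, *Markov Chains and Mixing Times*, 2nd ed. (AMS, 2017), Theorem 13.1.
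20. L. Lovász and S. Vempala, Proc. FOCS (2006), and Random Struct. Algorithms **30**, 307 (2007); R. Dwivedi, Y. Chen, M. J. Wainwright and B. Yu, J. Mach. Learn. Res. **20** (2019).
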